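\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\rmi}{\mathrm i}

\title{The Courant--Herrmann conjecture fails on the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a linear combination of the first $n$ Dirichlet eigenfunctions of the disc can have $\frac4\pi n-O(n^{2/3})$ nodal domains. The Courant--Herrmann conjecture, which predicts at most $n$, is therefore false on the disc, and it is false there for every $n\ge 2025$. The failure is stable: it occurs on every domain close enough to the disc, such as an ellipse of small eccentricity. The same construction gives counterexamples on all hyperbolic discs and all oblate spheroids, and superlinear growth for the Grushin operator.
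\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}\hfill
\medskip

Courant's theorem bounds the number of nodal domains of the $n$-th eigenfunction of the Laplacian by $n$. A footnote in Courant and Hilbert \cite[Chapter VI, \S6]{CH}, attributed to Herrmann, asserts the same bound for every linear combination of the first $n$ eigenfunctions. This assertion is now called the Courant--Herrmann conjecture, or the extended Courant property.

\medskip

On an interval it is a theorem of Sturm \cite{Sturm}, see also \cite{BHsturm}. It also holds on the round two-sphere \cite{Arnold,Leydold} and for the isotropic harmonic oscillator in the plane \cite[Appendix B]{BCH}. In both cases the linear combinations are essentially polynomials, and the bound comes from the topology of real algebraic curves.

\medskip

In general the conjecture is false. Arnold \cite{Arnold} observed that it contradicts Viro's construction of real algebraic surfaces \cite{Viro}. Gladwell and Zhu \cite{GZ} found numerical counterexamples in the plane. B\'erard and Helffer \cite{BH1,BH2,BH3} gave counterexamples on domains with cracks, on some convex polygons and on certain smooth convex domains, most of them with the Neumann condition. There are also smooth metrics for which a finite linear combination has infinitely many nodal domains \cite{BLS,BCH}. A bound of Courant's order does survive if shallow nodal domains are discarded \cite{coarse}. For recent work in these directions see \cite{Koirala,SRS}.

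\medskip

The disc is covered by neither group of results. Its eigenfunctions are explicit, but Bessel functions are not polynomials, and there is no corner, crack or adjustable metric to exploit. To our knowledge, it was not known whether the conjecture holds on the disc. We answer this question.

\subsection{Definitions}\hfill
\medskip

\begin{itemize}
\item The nodal domains of a continuous function are the connected components of the set where it does not vanish.
\item On a domain or surface $X$ we fix an orthonormal basis $f_1,f_2,\dots$ of real eigenfunctions, with eigenvalues $\la_1\le\la_2\le\cdots$. We write $\nu_n(X)$ for the supremum of the number of nodal domains of a non-zero element of $\operatorname{span}(f_1,\dots,f_n)$. The conjecture says that $\nu_n(X)\le n$. Our results hold for every choice of the basis.
\item $\D$ is the open unit disc. Planar domains carry the Dirichlet condition unless we say otherwise.
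\item A surface of revolution $\Sigma$ has the smooth metric $dr^2+w(r)^2d\theta^2$, with $0\le r\le R$ and $w>0$ on $(0,R)$. Each end of $[0,R]$ is either a smooth pole, or a boundary circle with the Dirichlet or the Neumann condition. The area is $|\Sigma|$, and $L=2\pi\max w$ is the length of the longest parallel.
\item For an integer $m\ge0$ we set
\[
H_m=-\frac1w\frac{d}{dr}\,w\,\frac{d}{dr}+\frac{m^2}{w^2}.
\]
Its eigenvalues are $\mu_{m,1}<\mu_{m,2}<\cdots$ and its eigenfunctions are $\varphi_{m,k}$. The products of $\varphi_{m,k}(r)$ with $\cos m\theta$ and $\sin m\theta$ are the eigenfunctions of $\Sigma$.
\item We use two standard facts. First, $\varphi_{m,k}$ has exactly $k-1$ zeros in $(0,R)$, all simple. Second, near an end it is asymptotic to a non-zero multiple of a power of the distance to that end. The exponent is $m$ at a pole, $1$ at a Dirichlet end and $0$ at a Neumann end.
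\item On $\D$ we have $\varphi_{m,k}(r)=J_m(j_{m,k}r)$ and $\mu_{m,k}=j_{m,k}^2$, where $j_{m,k}$ is the $k$-th positive zero of the Bessel function $J_m$.
\item Zero entries are ignored when we count the sign changes of a vector.
\end{itemize}

\subsection{Related methods}\hfill
\medskip

Our construction resembles the work of Band and Charron \cite{BC} on quantum graphs. They let a linear combination evolve under the heat equation and follow its nodal lines. No zero is created inside an edge, so any excess over Sturm's bound comes from branching. They attain their bound on a star with $s$ short edges: a symmetric combination is made to oscillate as often as possible on one short edge, and symmetry repeats each zero $s$ times.

\medskip

The picture on the disc is similar. The heat flow tells us exactly how much freedom the radial profiles have. The role of the $s$ edges is played by the $q$ periods of a single eigenfunction concentrated near the boundary.

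\medskip

Several ingredients are borrowed. The heat flow argument goes back to Sturm, and Proposition \ref{prop:sturm} below is his theorem for the radial operators. We prove it in the manner of \cite{Matano,BC}, since the poles are singular. Producing many singular points by adding two equioscillating functions is Chmutov's device in algebraic geometry \cite{Chmutov}. Keeping some crossings of a curve while opening the others is modelled on Brusotti's theorem \cite{Brusotti}.

\section{Results}

Our main theorem concerns the disc.

\begin{thm}\label{thm:disc}
Let $n\ge183$ and $\Lambda=2\sqrt n$. Then
\begin{equation}\label{eq:main}
\nu_n(\D)\ \ge\ \big(\Lambda-2\Lambda^{1/3}-1\big)\Big(\frac\Lambda\pi-3\Big)\ =\ \frac4\pi\,n-O(n^{2/3}).
\end{equation}
In particular, $\nu_n(\D)>n$ for every $n\ge2025$.
\end{thm}

\begin{remark}
The proof also gives a combination of $21$ of the first $988$ eigenfunctions with at least $990$ nodal domains.
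\end{remark}

The nodal sets in Theorem \ref{thm:disc} have more crossings than there are coefficients in the linear combination. One might therefore expect the counterexample to vanish together with the symmetry. It does not.

\begin{thm}\label{thm:stable}
For every sufficiently large $n$ there is $\ep>0$ such that every domain $\Omega$ with $(1-\ep)\D\subset\Omega\subset(1+\ep)\D$ satisfies
\[
\nu_n(\Omega)\ \ge\ 1.07\,n .
\]
\end{thm}

So the conjecture fails on a whole neighbourhood of the disc, with no assumption of symmetry, convexity or regularity. The constant $4/\pi$ is a special case of a geometric quantity.

\begin{thm}\label{thm:rev}
On every surface of revolution,
\[
\liminf_{n\to\infty}\frac{\nu_n(\Sigma)}{n}\ \ge\ \frac2\pi\,\frac{LR}{|\Sigma|}.
\]
\end{thm}

\begin{remark}
The right side equals $1$ on the round sphere, where the conjecture is true. Hence the factor $2/\pi$ cannot be increased. The right side exceeds $1$ exactly when the mean of $w$ along a meridian is less than $\frac2\pi\max w$. This happens in the following cases, with either boundary condition.
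\begin{itemize}
\item The Euclidean disc, where it equals $4/\pi$.
\item Every hyperbolic disc. For radius $R$ it equals $\frac{2R}{\pi}\coth\frac R2$, which is unbounded in $R$.
\item Every spherical cap of radius $R<\pi/2$, where it equals $\frac{2R}{\pi}\cot\frac R2$.
\item Every oblate spheroid, however close to the round sphere. Indeed, on the meridian $(\sin t,c\cos t)$ with $0<c<1$, the arc length density $(1-(1-c^2)\sin^2t)^{1/2}$ is a decreasing function of $w=\sin t$. The mean of $w$ is thus smaller than $\frac1\pi\int_0^\pi\sin t\,dt=\frac2\pi$.
\end{itemize}
\end{remark}

If ellipticity degenerates, no linear bound holds, even with polynomial coefficients.

\begin{thm}\label{thm:grushin}
For the Grushin operator $-\partial_r^2-r^2\partial_\theta^2$ on $(-1,1)\times S^1$, with the Dirichlet condition, there is $c>0$ such that $\nu_n\ge c\,(n/\log n)^{3/2}$ for all large $n$.
\end{thm}

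We prove no upper bounds. In particular, we do not know whether $\nu_n(\D)/n$ tends to $4/\pi$.

\section{Proof of Theorem \ref{thm:disc}}

Until Section \ref{sec:global} we work on an arbitrary surface of revolution.

\subsection{Strategy of the proof}\hfill
\medskip

We look for a linear combination of the form
\[
F(r,\theta)=Q(r)+P(r)\cos q\theta,
\]
where $Q$ is a combination of the first $N$ radial eigenfunctions and $P=\varphi_{q,1}>0$.

In Section \ref{sec:heat} we bound the number of zeros of a radial profile by following nodal lines under the heat flow. In Section \ref{sec:grid} this bound allows us to choose $Q$ so that $Q/P$ swings between $-1$ and $1$ as often as possible. Each swing creates $q$ nodal domains. In Section \ref{sec:global} we see that on the disc, below the eigenvalue $\Lambda^2$, one can take $q\approx\Lambda$ and $N\approx\Lambda/\pi$. There are only about $\Lambda^2/4$ eigenfunctions in this range, and $1/\pi>1/4$.

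\subsection{Nodal lines of the radial heat flow}\label{sec:heat}\hfill
\medskip

\begin{prop}\label{prop:sturm}
Let $m\ge0$ and let $Q=\sum_{k=1}^Ka_k\varphi_{m,k}$ be non-zero. Suppose that $Q$ has $s$ zeros in $(0,R)$ at which it changes sign and $t$ other zeros in $(0,R)$. Then $s+2t\le K-1$.
\end{prop}

We may assume that $a_K\neq0$. We drop the index $m$ from $\varphi_{m,k}$ and $\mu_{m,k}$, and define
\[
g(r,y)=\sum_{k=1}^Ka_ke^{-\mu_ky}\varphi_k(r),\qquad y\in\R .
\]
Then $\partial_yg=-H_mg$ and $g(\cdot,0)=Q$. Let $S(y)$ be the number of sign changes of $g(\cdot,y)$ in $(0,R)$.

\begin{lemma}\label{lem:mono}
The function $S$ is non-increasing.
\end{lemma}

\begin{proof}
Let $y_0<y_1$, and let $U$ be a connected component of $\{g\ne0\}$ in $(0,R)\times[y_0,y_1]$. We claim that $U$ meets the line $y=y_0$.

Each horizontal slice $U_y$ is a union of open intervals. At both ends of such an interval $w\,g\,\partial_rg$ tends to zero, either because $g$ vanishes or because we are at an end of $[0,R]$. The function $g^2\mathbf 1_U$ is $C^1$, so integration by parts gives
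\[
\frac12\frac{d}{dy}\int_{U_y}g^2\,w\,dr=-\int_{U_y}\Big((\partial_rg)^2+\frac{m^2}{w^2}g^2\Big)w\,dr\le0 .
\]
If $U_{y_0}$ were empty, every slice would be empty. This proves the claim.

Now take points on the line $y=y_1$ at which $g$ has alternating signs. Join each of them to the line $y=y_0$ by a path in $\{g\neq0\}$. Consecutive paths are disjoint, since $g$ has opposite signs on them, so their lower ends come in the same order as their upper ends. Hence $S(y_0)\ge S(y_1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sturm}]
As $y\to-\infty$, the function $a_K^{-1}e^{\mu_Ky}g(\cdot,y)$ tends to $\varphi_K$ in $C^1$ on compact subsets of $(0,R)$. Near the two ends every ratio $\varphi_k/\varphi_K$ is bounded, so there the ratio of this function to $\varphi_K$ tends uniformly to $1$. Thus $S(y)=K-1$ for very negative $y$. By Lemma \ref{lem:mono}, $S(y)\le K-1$ for all $y$.

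The zeros of $Q$ in $(0,R)$ are isolated. Otherwise $Q$ would vanish to infinite order at some point. So would every $H_m^jQ=\sum a_k\mu_k^j\varphi_k$, and so would $\varphi_K$, which is a linear combination of these functions. This is impossible.

Take finitely many zeros of $Q$, and surround them by disjoint closed intervals containing no other zero. Choose $\ep>0$ so that $g$ does not vanish at the ends of these intervals for $-\ep\le y\le0$. If $Q$ changes sign in one of the intervals, so does $g(\cdot,-\ep)$.

Suppose instead that $Q$ is positive, say, at both ends of the interval. If $g(\cdot,-\ep)$ were non-negative on the interval, the strong maximum principle would make $Q$ positive on it, which is false. So $g(\cdot,-\ep)$ changes sign at least twice there. Summing over the intervals and using $S(-\ep)\le K-1$ proves the proposition.
\end{proof}

\subsection{A grid of nodal domains}\label{sec:grid}\hfill
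\medskip

\begin{prop}\label{prop:grid}
Let $N\ge3$ and $q\ge2$, and let $P$ be continuous and positive on $[a,b]\subset(0,R)$. There are $Q\in\operatorname{span}(\varphi_{0,1},\dots,\varphi_{0,N})$ and points $a\le r_1<\dots<r_N\le b$ such that $\rho=Q/P$ satisfies
\begin{equation}\label{eq:equi}
|\rho|\le1\ \text{ on }[a,b],\qquad \rho(r_i)=(-1)^i .
\end{equation}
The function $F=Q+P\cos q\theta$ has at least $q(N-2)$ nodal domains contained in the annulus $a<r<b$.
\end{prop}

\begin{proof}
We use Chebyshev's alternation theorem \cite[Chapter 3, \S4]{Cheney}. It concerns a $d$-dimensional subspace of $C[a,b]$ whose non-zero elements have at most $d-1$ zeros. For such a space, the error of the best uniform approximation to any continuous function attains its maximal modulus, with alternating signs, at $d+1$ points.

By Proposition \ref{prop:sturm}, the functions $\varphi_{0,k}/P$ with $k\le N-1$ span such a space, with $d=N-1$, and $\varphi_{0,N}/P$ does not belong to it. A suitable multiple of the error of the best approximation to $\varphi_{0,N}/P$ satisfies \eqref{eq:equi}.

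We have $F=P\,(\rho+\cos q\theta)$. Consider the points
\[
p_{i,j}=(r_i,\,j\pi/q),\qquad 2\le i\le N-1,\quad j\in\mathbb Z/2q\mathbb Z .
\]
We call $p_{i,j}$ a \emph{centre} if $i+j$ is even, and a \emph{node} if $i+j$ is odd. There are $q(N-2)$ centres, and $(-1)^iF=2P>0$ at each of them. To a centre we attach the box
\[
B_{i,j}=[r_{i-1},r_{i+1}]\times\big[(j-1)\pi/q,\,(j+1)\pi/q\big].
\]
On its four sides,
\begin{equation}\label{eq:sides}
\begin{aligned}
(-1)^iF&=P\,\big((-1)^i\cos q\theta-1\big)\le0 &&\text{if } r=r_{i\pm1},\\
(-1)^iF&=P\,\big((-1)^i\rho-1\big)\le0 &&\text{if }\theta=(j\pm1)\pi/q .
\end{aligned}
\end{equation}
The nodal domain of $p_{i,j}$ therefore lies in the interior of $B_{i,j}$, which contains no other centre. So distinct centres lie in distinct nodal domains.
\end{proof}

Taking $P=\varphi_{q,1}$, we obtain
\begin{equation}\label{eq:count}
\mu_{0,N}<\la_n\ \text{ and }\ \mu_{q,1}<\la_n\quad\Longrightarrow\quad \nu_n(\Sigma)\ge q(N-2).
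\end{equation}

\subsection{The count on the disc}\label{sec:global}\hfill
\medskip

We need three known estimates.
\begin{itemize}
\item[(a)] P\'olya's conjecture holds for the disc \cite{FLPS}, that is, $\la_n(\D)\ge4n$.
\item[(b)] We have $j_{0,k}<j_{1/2,k}=k\pi$, because Bessel zeros increase with the order.
\item[(c)] By \cite{QW}, $j_{q,1}<q+1.856\,q^{1/3}+1.034\,q^{-1/3}$ for $q>0$. For $q\ge20$ this gives $j_{q,1}<q+2q^{1/3}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Since $n\ge183$, we have $\Lambda\ge27$. Put
\begin{equation}\label{eq:choice}
N=\lfloor\Lambda/\pi\rfloor,\qquad q=\lfloor\Lambda-2\Lambda^{1/3}\rfloor\ge21 .
\end{equation}
By (b) and (c), $j_{0,N}<\Lambda$ and $j_{q,1}<\Lambda$. By (a), $\Lambda^2\le\la_n$. So \eqref{eq:count} applies and gives \eqref{eq:main}.

The lower bound in \eqref{eq:main}, divided by $n=\Lambda^2/4$, equals
\[
\frac4\pi\Big(1-2\Lambda^{-2/3}-\frac1\Lambda\Big)\Big(1-\frac{3\pi}\Lambda\Big).
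\]
This increases with $\Lambda$, and it exceeds $1.01$ at $\Lambda=90$, which corresponds to $n=2025$.
\end{proof}

For $n=988$ we have $\Lambda>62.86$. By (b) and (c) we may then take $N=20$ and $q=55$, so that $q(N-2)=990$.

\section{Domains close to the disc -- proof of Theorem \ref{thm:stable}}

A perturbation tends to open the crossings of the nodal set, and neighbouring domains of the same sign then merge. We will use all the available eigenfunctions to keep about two thirds of the crossings. The others will be opened in a direction which preserves the positive domains.

\medskip

Let $n$ be large and $\Lambda=2\sqrt n$, and take $N$ and $q$ as in \eqref{eq:choice}. Let $E$ be the span of the eigenfunctions of $\D$ with eigenvalue less than $\Lambda^2$. By (a), $d:=\dim E\le n$. Let $N_m$ be the number of $k$ with $j_{m,k}<\Lambda$, and let $P=\varphi_{q,1}$.

\subsection{Non-degenerate crossings}\hfill
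\medskip

\begin{lemma}\label{lem:nondeg}
The interval $[a,b]$ in Proposition \ref{prop:grid} can be chosen so that the only critical points of $\rho$ in $[a,b]$ are $r_2,\dots,r_{N-1}$, and $\rho''\ne0$ at each of them.
\end{lemma}

\begin{proof}
The functions $\varphi_{0,k}/P$, $k\le N$, are analytic and linearly independent on $(0,1)$, so their Wronskian is non-zero at some point $r_*$. Their span then has a basis
\[
\rho_l(r)=(r-r_*)^l+O(|r-r_*|^N),\qquad 0\le l\le N-1 .
\]
Take $[a,b]=[r_*-\delta,r_*+\delta]$ and write $r=r_*+\delta t$. As $\delta\to0$, $\delta^{-l}\rho_l$ tends to $t^l$ in $C^2[-1,1]$.

Since $|\rho|\le1$, the coefficients of $\rho$ in this rescaled basis stay bounded. Along a sequence $\delta\to0$, the function $\rho$ therefore converges in $C^2[-1,1]$ to a polynomial of degree at most $N-1$. This polynomial is bounded by $1$ and takes the values $\pm1$ alternately at $N$ points, so it is $\pm T_{N-1}$, where $T_{N-1}$ is the Chebyshev polynomial.

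The polynomial $T_{N-1}$ has $N-2$ critical points, all non-degenerate and in $(-1,1)$. For small $\delta$ in the sequence, $\rho$ also has exactly $N-2$ critical points, all non-degenerate. They are $r_2,\dots,r_{N-1}$, because these points are interior extrema.
\end{proof}

We fix this interval, the closed annulus $\mathcal A=\{a\le r\le b\}$ and the function $F\in E$ of Proposition \ref{prop:grid}. At a node, $F$ and its gradient vanish, and the Hessian of $F$ in the coordinates $(r,\theta)$ is $P\cdot\operatorname{diag}(\rho'',-q^2\cos q\theta)$. So every node is a non-degenerate saddle.

By the implicit function theorem, every $G$ in a small neighbourhood $\mathcal U$ of $F$ in $C^2(\mathcal A)$ has a unique critical point $p(G)$ near each node $p$. The critical value
\[
c_p(G)=G(p(G))
\]
is a $C^1$ function of $G$. Its differential at $F$ is evaluation at $p$.

\begin{lemma}\label{lem:persist}
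If $\mathcal U$ is small enough, the following holds for every $G\in\mathcal U$. Let $p_{i,j}$ be a centre with $3\le i\le N-2$, and suppose that $(-1)^ic_p(G)\le0$ for the four nodes $p$ on $\partial B_{i,j}$. Then $p_{i,j}$ lies in a nodal domain of $G$ which is contained in $\mathcal A$ and contains no other centre.
\end{lemma}

\begin{proof}
Suppose that $i$ is even; the other case is symmetric. By \eqref{eq:sides} and Lemma \ref{lem:nondeg}, $F<0$ on $\partial B_{i,j}$ except at the four nodes. At each of them, the second derivative of $F$ along the side of the box is negative.

Around each of the four nodes $p$, replace a short segment of the side, of fixed length, by the parallel segment centred at $p(G)$. Along the new segment $G$ is concave and has a critical point at $p(G)$, so $G\le c_p(G)\le0$ on it. Join its ends to the rest of $\partial B_{i,j}$ by short segments. If $\mathcal U$ is small, $G<0$ on these joins and on the rest of $\partial B_{i,j}$.

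We obtain a closed curve close to $\partial B_{i,j}$ on which $G\le0$. It encloses $p_{i,j}$ and no other centre of even index $i$. Since $G$ has the same sign as $F$ at all centres, the lemma follows.
\end{proof}

\subsection{Independence of the crossings}\hfill
\medskip

We first derive the lower half of the Sturm--Hurwitz theorem, in discrete form.

\begin{lemma}\label{lem:hurwitz}
Let $0<x_1<\dots<x_M<1$, and let $v\in\R^M$ be non-zero. If $\sum_iv_i\varphi_{m,k}(x_i)=0$ for $k=1,\dots,K$, then $v$ has at least $K$ sign changes.
\end{lemma}

\begin{proof}
Suppose that $v$ has $s<K$ sign changes. Choose $s$ points, different from the $x_i$, which separate the blocks on which $v$ has constant sign. Some non-zero combination $Q$ of $\varphi_{m,1},\dots,\varphi_{m,s+1}$ vanishes at these points. By Proposition \ref{prop:sturm}, $Q$ changes sign at each of them and has no other zero. The non-zero terms of $\sum v_iQ(x_i)$ then all have the same sign, so the sum is not zero. This is a contradiction.
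\end{proof}

\begin{lemma}\label{lem:indep}
Let $M\le N-2$, and assume that $M\le N_\ell+N_{q-\ell}$ for all $0\le\ell<q$. Let $\mathcal K$ be the set of nodes on the circles $r=r_2,\dots,r_{M+1}$. Then the evaluation map $E\to\R^{\mathcal K}$ is onto.
\end{lemma}

\begin{proof}
Suppose that $\sum_{p_{i,j}\in\mathcal K}\gamma_{i,j}G(p_{i,j})=0$ for all $G\in E$. We must show that $\gamma=0$. For $\ell\in\mathbb Z$ put
\[
\hat\gamma_i(\ell)=\sum_j\gamma_{i,j}\,e^{\rmi\ell j\pi/q}.
\]
Testing with $\varphi_{|\ell|,k}(r)e^{\rmi\ell\theta}$ gives
\[
\sum_i\hat\gamma_i(\ell)\,\varphi_{|\ell|,k}(r_i)=0\qquad\text{for }k\le N_{|\ell|}.
\]
At a node $i+j$ is odd, so
\[
\hat\gamma_i(\ell-q)=(-1)^{i+1}\hat\gamma_i(\ell).
\]

Fix $0\le\ell<q$, and let $v\in\R^M$ be the real or the imaginary part of $(\hat\gamma_i(\ell))_i$. Suppose that $v\ne0$. By Lemma \ref{lem:hurwitz}, $v$ has at least $N_\ell$ sign changes, and $\tilde v=((-1)^iv_i)_i$ has at least $N_{q-\ell}$.

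However, $v$ and $\tilde v$ together have at most $M-1$ sign changes. Indeed, two consecutive non-zero entries at positions $i<i'$ contribute exactly one if $i'-i$ is odd, and at most two if $i'-i$ is even. In both cases they contribute at most $i'-i$. This contradicts $M\le N_\ell+N_{q-\ell}$.

Hence $\hat\gamma_i(\ell)=0$ for all $i$ and all $0\le\ell<q$. The $q$ nodes on each circle are equally spaced, so discrete Fourier inversion gives $\gamma=0$.
\end{proof}

\begin{lemma}\label{lem:M}
For large $\Lambda$, the assumptions of Lemma \ref{lem:indep} hold with
\[
M=\Big\lfloor\Big(\frac{\sqrt3}\pi-\frac13\Big)\Lambda-4\sqrt\Lambda\Big\rfloor .
\]
\end{lemma}

\begin{proof}
Let $0\le m\le\Lambda$. The substitution $u=\sqrt r\,\varphi$ turns $H_m$ into $-\frac{d^2}{dr^2}+(m^2-\frac14)r^{-2}$. Let $K=\lceil\sqrt\Lambda\rceil$, and impose Dirichlet conditions at the ends of the intervals $[l/K,(l+1)/K]$, $1\le l\le K-1$.

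Put $\psi(r)=(\Lambda^2-m^2/r^2)_+^{1/2}$. The $l$-th interval contributes at least $\psi(l/K)/(\pi K)-1$ eigenvalues below $\Lambda^2$. Since $\psi$ is non-decreasing and at most $\Lambda$,
\[
N_m\ge\frac1\pi\int_0^1\psi\,dr-\frac{\Lambda}{\pi K}-K\ge\frac\Lambda\pi\,h\Big(\frac m\Lambda\Big)-2\sqrt\Lambda,
\]
where $h(x)=\sqrt{1-x^2}-x\arccos x$.

As $h'(x)=-\arccos x$, the function $h$ is decreasing and convex. Since $q\le\Lambda$, we get
\[
N_\ell+N_{q-\ell}\ge\frac{2\Lambda}\pi\,h\Big(\frac12\Big)-4\sqrt\Lambda=\Big(\frac{\sqrt3}\pi-\frac13\Big)\Lambda-4\sqrt\Lambda\ge M .
\]
Finally, $\frac{\sqrt3}\pi-\frac13<\frac1\pi$, so $M\le N-2$ for large $\Lambda$.
\end{proof}

\subsection{Perturbing the domain}\hfill
\medskip

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Take $M$ from Lemma \ref{lem:M} and $\mathcal K$ from Lemma \ref{lem:indep}, and put $\Phi=(c_p)_{p\in\mathcal K}$.

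\medskip

\emph{Opening the other crossings.} By Lemma \ref{lem:indep}, the restriction of $\Phi$ to $E\cap\mathcal U$ is a submersion at $F$. Near $F$, its zero set is thus a $C^1$ manifold, whose tangent space at $F$ consists of the elements of $E$ that vanish on $\mathcal K$.

By Proposition \ref{prop:sturm}, combinations of $\varphi_{0,1},\dots,\varphi_{0,N}$ can take arbitrary values at any $N$ points. So there is a radial $Q_1\in E$ which equals $0$ at $r_2,\dots,r_{M+1}$ and $-1$ at $r_{M+2},\dots,r_{N-1}$. Move a little from $F$ along a curve in $\{\Phi=0\}$ tangent to $Q_1$. We reach a function $G=F_1\in E\cap\mathcal U$, at which $\Phi|_E$ is still a submersion, and which satisfies
\begin{equation}\label{eq:signs}
c_p(G)=0\ \text{ for }p\in\mathcal K,\qquad c_p(G)<0\ \text{ for all other nodes }p.
\end{equation}

\medskip

\emph{Convergence of eigenfunctions.} Let $\Omega_l$ be domains with $(1-\ep_l)\D\subset\Omega_l\subset(1+\ep_l)\D$, where $\ep_l\to0$. By domain monotonicity, $\la_k(\Omega_l)\to\la_k(\D)$ for every $k$.

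The first $d$ eigenfunctions of $\Omega_l$, extended by zero, are bounded in $H^1_0(2\D)$. Along a subsequence they converge in $L^2$ and, by interior elliptic estimates, in $C^2(\mathcal A)$. The limits are orthonormal and vanish outside $\overline\D$, so they belong to $H^1_0(\D)$. They are eigenfunctions for $\la_1(\D),\dots,\la_d(\D)$, and therefore form a basis of $E$.

Sending this basis to the first $d$ eigenfunctions of $\Omega_l$ defines linear maps $T_l$ on $E$. They satisfy $T_lG\to G$ in $C^2(\mathcal A)$, uniformly on bounded subsets of $E$.

\medskip

\emph{Restoring the crossings in $\mathcal K$.} Choose a subspace $E'\subset E$ on which the differential of $\Phi$ at $F_1$ is bijective. On a small ball around $0$ in $E'$, the map $u\mapsto\Phi(F_1+u)$ is a diffeomorphism onto its image and vanishes at $0$. The maps $u\mapsto\Phi(T_l(F_1+u))$ converge to it uniformly. By the stability of the Brouwer degree, for large $l$ they have zeros $u_l$, with $u_l\to0$.

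Then $G_l=T_l(F_1+u_l)$ is a combination of the first $d\le n$ eigenfunctions of $\Omega_l$. For large $l$ it belongs to $\mathcal U$ and satisfies \eqref{eq:signs}.

\medskip

\emph{The count.} Lemma \ref{lem:persist} applies to $G_l$ at all centres with $i$ even and $3\le i\le N-2$, since every $c_p(G_l)$ is non-positive. It also applies at all centres with $i$ odd and $3\le i\le M$, since their four nodes belong to $\mathcal K$. The number of nodal domains of $G_l$ is therefore at least
\[
\frac q2\,(N+M-8)=\Big(\frac{2(1+\sqrt3)}{\pi}-\frac23\Big)n-O(n^{3/4}).
\]
The coefficient of $n$ is $1.0726\ldots$, so this is at least $1.07\,n$ when $n$ is large.

For such an $n$, every sequence $\Omega_l$ as above thus has a subsequence along which $\nu_n(\Omega_l)\ge1.07\,n$. This proves the existence of $\ep$.
\end{proof}

\section{Other rotation-invariant examples -- proofs of Theorems \ref{thm:rev} and \ref{thm:grushin}}

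\begin{proof}[Proof of Theorem \ref{thm:rev}]
Fix a small $\delta>0$, and write $w_*=\max w$. Apply the min-max principle for $H_0$ to the functions $w^{-1/2}u$ with $u\in H^1_0(\delta,R-\delta)$. Apply it for $H_q$ to one fixed function supported in $\{w>w_*-\delta\}$. This gives
\[
\mu_{0,N}\le\Big(\frac{\pi N}{R-2\delta}\Big)^2+C_\delta,\qquad
\mu_{q,1}\le\Big(\frac{q}{w_*-\delta}\Big)^2+C_\delta,
\]
where $C_\delta$ does not depend on $N$ or $q$. For large $n$, \eqref{eq:count} therefore applies with
\[
N=\Big\lfloor(1-\delta)\frac{R-2\delta}{\pi}\sqrt{\la_n}\Big\rfloor,\qquad
q=\big\lfloor(1-\delta)(w_*-\delta)\sqrt{\la_n}\big\rfloor .
\]
By Weyl's law, $\la_n\sim4\pi n/|\Sigma|$. Letting $n\to\infty$ and then $\delta\to0$, we obtain
\[
\liminf_{n\to\infty}\frac{\nu_n(\Sigma)}n\ge\frac{4w_*R}{|\Sigma|}=\frac2\pi\,\frac{LR}{|\Sigma|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grushin}]
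The eigenfunctions are the products of $\cos m\theta$ and $\sin m\theta$ with the Dirichlet eigenfunctions of $-\frac{d^2}{dr^2}+m^2r^2$ on $(-1,1)$. For $m=0$ they are the radial eigenfunctions of a flat cylinder, with eigenvalues $(\pi k/2)^2$. So Proposition \ref{prop:grid} applies, with $P$ the positive first eigenfunction for $m=q$.

Testing with $\cos(\pi\sqrt q\,r/2)$ on $|r|\le q^{-1/2}$ shows that the eigenvalue of $P$ is less than $4q$. Take $q=\lfloor\la_n/4\rfloor$ and $N=\lfloor\sqrt{\la_n}/2\rfloor$. All the eigenvalues that we use are then less than $\la_n$, so
\[
\nu_n\ge q(N-2)\ge c\,\la_n^{3/2}
\]
for large $n$.

For $m\ge1$, comparison with the harmonic oscillator on $\R$ shows that the $k$-th eigenvalue is at least $m(2k-1)\ge mk$. For $t\ge2$, the number of eigenvalues not exceeding $t$ is thus at most
\[
\frac2\pi\sqrt t+2\sum_{1\le m\le t}\frac tm\le Ct\log t .
\]
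Hence $\la_n\ge c\,n/\log n$ for large $n$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold} V. I. Arnold, \emph{Topological properties of eigenoscillations in mathematical physics}, Proc. Steklov Inst. Math. 273 (2011), 25--34.

\bibitem{BC} R. Band and P. Charron, \emph{Sturm--Hurwitz theorem for quantum graphs}, arXiv preprint, October 2023.

\bibitem{BCH} P. B\'erard, P. Charron and B. Helffer, \emph{Non-boundedness of the number of super level domains of eigenfunctions}, J. Anal. Math. 146 (2022), 127--164.

\bibitem{BH1} P. B\'erard and B. Helffer, \emph{On Courant's nodal domain property for linear combinations of eigenfunctions, Part I}, Doc. Math. 23 (2018), 1561--1585.

\bibitem{BH2} P. B\'erard and B. Helffer, \emph{On Courant's nodal domain property for linear combinations of eigenfunctions, Part II}, in: Schr\"odinger Operators, Spectral Analysis and Number Theory, Springer, 2021.

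\bibitem{BH3} P. B\'erard and B. Helffer, \emph{Level sets of certain Neumann eigenfunctions under deformation of Lipschitz domains. Application to the extended Courant property}, Ann. Fac. Sci. Toulouse Math. 30 (2021).

\bibitem{BHsturm} P. B\'erard and B. Helffer, \emph{Sturm's theorem on zeros of linear combinations of eigenfunctions}, Expo. Math. 38 (2020), 27--50.

\bibitem{Brusotti} L. Brusotti, \emph{Sulla ``piccola variazione'' di una curva piana algebrica reale}, Rend. Accad. Lincei (5) 30 (1921), 375--379.

\bibitem{BLS} L. Buhovsky, A. Logunov and M. Sodin, \emph{Eigenfunctions with infinitely many isolated critical points}, Int. Math. Res. Not. 2020, 10100--10113.

\bibitem{coarse} L. Buhovsky, J. Payette, I. Polterovich, L. Polterovich, E. Shelukhin and V. Stojisavljevi\'c, \emph{Coarse nodal count and topological persistence}, arXiv:2206.06347.

\bibitem{Cheney} E. W. Cheney, \emph{Introduction to Approximation Theory}, McGraw-Hill, 1966.

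\bibitem{Chmutov} S. V. Chmutov, \emph{Examples of projective surfaces with many singularities}, J. Algebraic Geom. 1 (1992), 191--196.

\bibitem{CH} R. Courant and D. Hilbert, \emph{Methods of Mathematical Physics}, Vol. I, Interscience, 1953.

\bibitem{FLPS} N. Filonov, M. Levitin, I. Polterovich and D. A. Sher, \emph{P\'olya's conjecture for Euclidean balls}, Invent. Math. 234 (2023), 129--169.

\bibitem{GZ} G. M. L. Gladwell and H. Zhu, \emph{The Courant--Herrmann conjecture}, Z. Angew. Math. Mech. 83 (2003), 275--281.

\bibitem{Koirala} R. Koirala, \emph{Nested nodal loops for sums of Laplace eigenfunctions}, arXiv:2605.18705.

\bibitem{Leydold} J. Leydold, \emph{On the number of nodal domains of spherical harmonics}, Topology 35 (1996), 301--321.

\bibitem{Matano} H. Matano, \emph{Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 401--441.

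\bibitem{QW} C. K. Qu and R. Wong, \emph{``Best possible'' upper and lower bounds for the zeros of the Bessel function $J_\nu(x)$}, Trans. Amer. Math. Soc. 351 (1999), 2833--2859.

\bibitem{SRS} I. Silvestre-Rosell\'o and V. Stojisavljevi\'c, \emph{Coarse nodal counts on sub-Riemannian manifolds}, arXiv:2608.01446.

\bibitem{Sturm} C. Sturm, \emph{M\'emoire sur une classe d'\'equations \`a diff\'erences partielles}, J. Math. Pures Appl. 1 (1836), 373--444.

\bibitem{Viro} O. Ya. Viro, \emph{Construction of multicomponent real algebraic surfaces}, Soviet Math. Dokl. 20 (1979), 991--995.

\end{thebibliography}

\end{document}
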